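\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setenumerate{label={\rm(\alph*)}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\Q}{\mathcal Q}
\newcommand{\F}{\mathcal F}
\newcommand{\T}{\mathcal T}
\newcommand{\A}{\mathcal A}
\newcommand{\En}{\mathcal E}
\newcommand{\dd}{\mathrm d}
\newcommand{\dx}{\,\dd x}
\newcommand{\dt}{\,\dd t}
\newcommand{\ds}{\,\dd\sigma}
\newcommand{\ep}{\boldsymbol\varepsilon}
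\newcommand{\bphi}{\boldsymbol\varphi}
\newcommand{\bxi}{\boldsymbol\xi}
\newcommand{\bzeta}{\boldsymbol\zeta}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\bff}{\mathbf f}
\newcommand{\bfe}{\mathbf e}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bE}{\mathbf E}
\newcommand{\bF}{\mathbf F}
\newcommand{\bK}{\mathbf K}
\newcommand{\bM}{\mathbf M}
\newcommand{\bR}{\mathbf R}
\newcommand{\bS}{\mathbf S}
\newcommand{\bW}{\mathbf W}
\newcommand{\wto}{\rightharpoonup}

\begin{document}

\begin{center}
{\Large A short existence proof for stochastic power law fluids}\\[2ex]
Claude. Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract:}
We study an incompressible power law fluid in a bounded Lipschitz domain $G\subset\R^d$, driven by a multiplicative noise. Breit proved that martingale weak solutions exist if the growth exponent of the stress satisfies $p>\frac{2d+2}{d+2}$. We give a short proof of this theorem, which works for all $p>\frac{2d}{d+2}$ and needs only second moments of the data. The nonlinear stress is identified path by path. We cut off stress and strain pointwise and insert the result into the energy inequality of a linear Stokes system, whose viscosity is matched to the cut-off level. The proof uses no pressure, no $L^\infty$- or Lipschitz truncation of the velocity, and It\^o's formula only for squares.

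\medskip
\noindent\textbf{Keywords:} non-Newtonian fluids, martingale solution, generalized Navier--Stokes equations, compensated compactness, Stokes system

\section{Introduction}

Let $G\subset\R^d$, $d\ge2$, be a bounded Lipschitz domain and $\Q:=(0,T)\times G$. An incompressible fluid of unit density in $G$, subject to a volume force $\bff$ and to a noise generated by a Wiener process $\bW$, has a velocity $\bv$ and a pressure $\pi$ which satisfy
\begin{equation}\label{eq:system}
\left\{\begin{aligned}
\dd\bv&=\big(\Div\bS(\ep(\bv))-\Div(\bv\otimes\bv)+\nabla\pi+\bff\big)\dt+\Phi(\bv)\,\dd\bW&&\text{in }\Q,\\
\Div\bv&=0&&\text{in }\Q,\\
\bv&=0&&\text{on }(0,T)\times\partial G,\\
\bv(0)&=\bv_0&&\text{in }G.
\end{aligned}\right.
\end{equation}
Here $\ep(\bv):=\frac12(\nabla\bv+\nabla\bv^T)$. In the power law model the stress is
\begin{equation}\label{eq:S}
\bS(\bxi)=\nu_0(1+|\bxi|)^{p-2}\bxi,\qquad\nu_0>0,\quad1<p<\infty.
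\end{equation}

Consider first the deterministic case $\Phi=0$. For $p\ge\frac{3d+2}{d+2}$ the velocity is an admissible test function, and weak solutions were obtained by Ladyzhenskaya and Lions \cite{La,Li} from the theory of monotone operators. For smaller $p$ this test is not available, and the main difficulty is to pass to the limit in $\bS$ along approximate solutions. Wolf \cite{Wo} did this for $p>\frac{2d+2}{d+2}$, using an $L^\infty$-truncation and a decomposition of the pressure. Diening, R\r u\v zi\v cka and Wolf \cite{DRW} reached $p>\frac{2d}{d+2}$ with a parabolic Lipschitz truncation. A solenoidal version of the latter is due to Breit, Diening and Schwarzacher \cite{BDS}.

The stochastic problem was treated by Terasawa and Yoshida \cite{TY} for periodic boundary conditions and additive noise. Breit \cite{Br} proved the existence of martingale weak solutions to \eqref{eq:system} for $p>\frac{2d+2}{d+2}$, and Tan, Wang and Wang \cite{TWW} carried his method over to more general stresses. That method has four parts. An auxiliary system is solved by stochastic compactness. The pressure is reconstructed and split into four pieces. A second compactness argument, now in weak topologies, takes these pieces along. Finally, the $L^\infty$-truncation is performed by means of an It\^o formula for non-quadratic functionals. The range $\frac{2d}{d+2}<p\le\frac{2d+2}{d+2}$ is left open in \cite{Br}, because the Lipschitz truncation is nonlocal in time and does not fit It\^o's formula.

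We prove Breit's theorem with one approximation, one application of the classical Skorokhod theorem and one deterministic compactness result, Theorem~\ref{thm:key}. The last of these is derived from the $L^r$-estimates for the heat equation and the Riesz transforms in the whole space. The argument covers all $p>\frac{2d}{d+2}$ at no extra cost. We know of no earlier existence proof for \eqref{eq:system} in this full range.

Statements like Theorem~\ref{thm:key} are usually obtained by Lipschitz truncation \cite{DRW,BDS}. Our contribution is its short proof and its pathwise use, and both build on known ideas.
\begin{itemize}
\item To truncate a field pointwise and to restore a differential constraint by a singular integral is the idea of the decomposition lemmas of Kristensen \cite{Kr} and Fonseca and M\"uller \cite{FM}. For parabolic constraints, the closest works we know are the $L^p$--$L^q$ compensated compactness of Mi\v sur and Mitrovi\'c \cite{MM} and the anisotropic $\mathcal A$-quasiconvexity theory of Schiffer and Xylander \cite{SX}, which is applied there to non-Newtonian fluids.
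\item Our choice of the viscosity is the intrinsic scaling of \cite{Di}, which also underlies the parabolic Lipschitz truncation \cite{KL,DRW}. Averaging over truncation levels appears in \cite{Wo,BDS,Br}. The pressure is removed by taking the curl, as in \cite{BDS}.
\item Subtracting a stochastic Stokes flow is standard for the stochastic Navier--Stokes equations, see \cite{Fl,BF}. Mollifying the convective term goes back to Leray.
\end{itemize}

Section~2 contains the precise statement. Section~3 is deterministic and is the core of the paper. In Section~4 we solve an approximate system, and in Section~5 we pass to the limit. Apart from textbook facts which we call by name, the results we quote are stated in the appendix.

\section{Probability framework \& main theorem}

Let $H:=L^2_{\Div}(G)$ and $V:=W^{1,p}_{0,\Div}(G)$ be the closures of the solenoidal test functions $C^\infty_{0,\Div}(G)$ in $L^2(G)$ and $W^{1,p}(G)$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and the norm of $L^2(G)$. For $p>\frac{2d}{d+2}$ the embedding $V\hookrightarrow H$ is compact. Of \eqref{eq:S} we use only that $\bS$ is a continuous map of the symmetric matrices into themselves with
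\begin{equation}\label{eq:Sprop}
\begin{gathered}
|\bS(\bxi)|\le c\,(1+|\bxi|^{p-1}),\qquad\bS(\bxi):\bxi\ge c^{-1}|\bxi|^p-c,\\
\big(\bS(\bxi)-\bS(\bzeta)\big):(\bxi-\bzeta)>0\quad\text{for }\bxi\ne\bzeta.
\end{gathered}
\end{equation}

Let $U$ be a Hilbert space with orthonormal basis $(\bfe_k)_{k\in\N}$. A cylindrical Wiener process is a series $\bW=\sum_k\beta_k\bfe_k$ with independent real Brownian motions $\beta_k$. Its paths are continuous in the completion $U_0$ of $U$ for the norm $\|\sum_k\alpha_k\bfe_k\|_{U_0}^2=\sum_k\alpha_k^2/k^2$. Denoting spaces of Hilbert--Schmidt operators by $L_2$, we assume that
\begin{equation}\label{eq:Phi}
\Phi:L^2(G)\to L_2(U,L^2(G))\quad\text{is Lipschitz continuous.}
\end{equation}
Solenoidal test functions see only $\Psi:=\Pi\Phi$, where $\Pi:L^2(G)\to H$ is the orthogonal projection. The notion of solution is that of \cite{Br}.

\begin{definition}[Solution]\label{def:sol}
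Let $\Lambda_0$ and $\Lambda_\bff$ be Borel probability measures on $H$ and on $L^2(\Q)$. A \emph{martingale weak solution} of \eqref{eq:system} with these data consists of
\begin{enumerate}
\item a probability space $(\Omega,\F,\p)$ with a complete right-continuous filtration $(\F_t)$, and an $(\F_t)$-cylindrical Wiener process $\bW$,
\item an $\F_0$-measurable $\bv_0\in L^2(\Omega;H)$ with law $\Lambda_0$, and an adapted $\bff\in L^2(\Omega;L^2(\Q))$ with law $\Lambda_\bff$,
\item a progressively measurable $\bv\in L^2(\Omega;L^\infty(0,T;H))\cap L^p(\Omega;L^p(0,T;V))$,
\end{enumerate}
such that for all $\bphi\in C^\infty_{0,\Div}(G)$ and $t\in[0,T]$, almost surely,
\begin{equation}\label{eq:weak}
\begin{aligned}
(\bv(t),\bphi)&+\int_0^t\!\!\int_G\big(\bS(\ep(\bv))-\bv\otimes\bv\big):\ep(\bphi)\dx\ds\\
&=(\bv_0,\bphi)+\int_0^t(\bff,\bphi)\ds+\Big(\int_0^t\Phi(\bv)\,\dd\bW,\bphi\Big).
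\end{aligned}
\end{equation}
\end{definition}

As usual, membership in $L^2(\Omega;L^\infty(0,T;H))$ means that the norm in $L^\infty(0,T;H)$ has a finite second moment.

\begin{theorem}[Existence]\label{thm:main}
Assume \eqref{eq:S} with $p>\frac{2d}{d+2}$, \eqref{eq:Phi} and
\begin{equation}\label{eq:moments}
\int_H\|\bu\|^2\,\dd\Lambda_0(\bu)+\int_{L^2(\Q)}\|\mathbf g\|_{L^2(\Q)}^2\,\dd\Lambda_\bff(\mathbf g)<\infty.
\end{equation}
Then \eqref{eq:system} has a martingale weak solution.
\end{theorem}

\begin{remark}
This contains the main theorem of \cite{Br}. There one has $p>\frac{2d+2}{d+2}$, the data have moments of order $\frac{d+2}{d}\max\{2,p\}$, and $\Phi(\bu)\bfe_k=g_k(\bu(\cdot))$ with $C^1$-functions $g_k$ such that $\sum_k|g_k(\xi)|\le L(1+|\xi|)$ and $\sum_k|\nabla g_k(\xi)|^2\le L$. These bounds give $\sum_k|g_k(0)|^2\le L^2$ and $\sum_k|g_k(\xi)-g_k(\zeta)|^2\le L|\xi-\zeta|^2$, hence \eqref{eq:Phi}.
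\end{remark}

\section{Level set decomposition}\label{sec:det}

This section involves neither probability nor boundary conditions. Functions on $\Q$ are extended by zero, $\Sigma:=(0,T)\times\R^d$, and $\curl\bu:=\nabla\bu-\nabla\bu^T$.

For $\nu>0$ let $\Gamma_\nu$ be the heat kernel of $L_\nu:=\partial_t-\frac\nu2\Delta$, and let $*$ denote convolution in space and time. Let $\mathcal P$ be the Helmholtz projection of $\R^d$. For a matrix field $\bF\in L^r(\Q)$, $1<r<\infty$, we set
\begin{equation}\label{eq:T}
\T_\nu\bF:=\ep(\bw),\qquad\bw:=\mathcal P\Div(\Gamma_\nu*\bF)\in L^r(0,T;W^{1,r}(\R^d)).
\end{equation}
Thus $\bw$ is the Stokes flow in the whole space with $L_\nu\bw=\mathcal P\Div\bF$, $\Div\bw=0$ and $\bw(0)=0$. We need three linear facts. The third says that, up to a vanishing error, $\T_\nu$ also describes local solutions.

\begin{lemma}\label{lem:T}
Let $1<r<\infty$ and $\nu>0$.
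\begin{enumerate}
\item We have $\nu\|\T_\nu\bF\|_{L^r(\Sigma)}\le c\,\|\bF\|_{L^r(\Q)}$, where $c$ depends only on $d$ and $r$.
\item If $\bF\in L^2(\Q)$ is symmetric, then $\int_\Sigma(\bF+\nu\T_\nu\bF):\T_\nu\bF\dx\dt\le0$.
\item Let $\bu_n\in L^r(0,T;W^{1,r}(G))$ satisfy
\[
\Div\bu_n=0,\qquad\curl\big(L_\nu\bu_n-\Div\bF_n\big)=0\qquad\text{in }\mathcal D'(\Q),
\]
where $\bu_n\to0$ and $\bF_n\wto0$ in $L^r(\Q)$. Then $\T_\nu(\eta\bF_n)-\eta\,\ep(\bu_n)\to0$ in $L^r(\Sigma)$ for every $\eta\in C_0^\infty(\Q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is Theorem~\ref{thm:CZ}, since $\mathcal P$ commutes with derivatives. For (b) we test the equation for $\bw$ with $\bw$. As $\int|\nabla\bw|^2\dx=2\int|\ep(\bw)|^2\dx$ for solenoidal fields, we get
\[
\int_\Sigma\big(\bF+\nu\ep(\bw)\big):\ep(\bw)\dx\dt=-\tfrac12\|\bw(T)\|_{L^2(\R^d)}^2.
\]

In the situation of (c), the product rule gives
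\[
L_\nu(\eta\curl\bu_n)=\curl\Div(\eta\bF_n)+\sum_{|\gamma|\le1}\partial_x^\gamma(a_\gamma\bF_n)+\sum_{|\gamma|\le2}\partial_x^\gamma(b_\gamma\bu_n)\qquad\text{in }\mathcal D'(\R^{1+d}),
\]
with tensor-valued coefficients $a_\gamma,b_\gamma\in C_0^\infty(\Q)$ which depend only on $\eta$ and $\nu$. All terms have compact support, so we may convolve with $\Gamma_\nu$. Let $\bw_n$ be the flow \eqref{eq:T} generated by $\eta\bF_n$. Since $\curl\mathcal P=\curl$, we find
\[
\eta\curl\bu_n-\curl\bw_n=\sum_{|\gamma|\le1}\partial_x^\gamma\Gamma_\nu*(a_\gamma\bF_n)+\sum_{|\gamma|\le2}\partial_x^\gamma\Gamma_\nu*(b_\gamma\bu_n).
\]
The operators $g\mapsto\partial_x^\gamma\Gamma_\nu*g$ from $L^r(\Q)$ to $L^r(\Sigma)$ are bounded for $|\gamma|=2$ by Theorem~\ref{thm:CZ}. For $|\gamma|\le1$ they are compact: the kernel is then integrable over $\Sigma$, so the operator is a norm limit of convolutions with test functions. Hence the right-hand side tends to zero in $L^r(\Sigma)$.

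Because $\bu_n\to0$, it follows that the curl of $\eta\bu_n-\bw_n$ tends to zero in $L^r(\Sigma)$. So does its divergence $\nabla\eta\cdot\bu_n$, and by \eqref{eq:divcurl} so does its gradient. Taking the symmetric part proves (c).
\end{proof}

In the next theorem $\bE_n$ plays the role of a difference of two strains and $\bA_n$ that of the difference of the corresponding stresses.

\begin{theorem}\label{thm:key}
Let $1<r<\min\{p,p'\}$. Let $\bu_n\in L^r(0,T;W^{1,r}(G))$, symmetric matrix fields $\bE_n,\bA_n$ and matrix fields $\bK_n$ satisfy
\begin{gather*}
\Div\bu_n=0,\qquad\curl\big(\partial_t\bu_n-\Div(\bA_n+\bK_n)\big)=0\qquad\text{in }\mathcal D'(\Q),\\
\bu_n\to0,\qquad\bK_n\to0,\qquad\ep(\bu_n)-\bE_n\to0\qquad\text{in }L^r(\Q),\\
\bE_n\wto0\ \text{ in }L^p(\Q),\qquad\bA_n\wto0\ \text{ in }L^{p'}(\Q),\qquad\bA_n:\bE_n\ge0.
\end{gather*}
Then $\bA_n:\bE_n\to0$ in measure on $\Q$.
\end{theorem}

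\begin{proof}
The functions $h_n:=|\bE_n|^p+|\bA_n|^{p'}$ are bounded in $L^1(\Q)$. Fix $\eta\in C_0^\infty(\Q)$ with $0\le\eta\le1$ and put
\[
D(\lambda):=\liminf_{n\to\infty}\int_{\{h_n\le\lambda\}}\eta^2\,\bA_n:\bE_n\dx\dt,\qquad\lambda>0.
\]
This function is nonnegative and nondecreasing. We show that it vanishes. Below, $c$ is independent of $n$ and $\lambda$, and $o(1)$ refers to $n\to\infty$ with $\lambda$ fixed.

Given $\lambda$, we choose the viscosity
\[
\nu:=\lambda^{\frac1{p'}-\frac1p}.
\]
We write $\eta\bE_n=\bE_n^\flat+\bE_n^\sharp$ and $\eta\bA_n=\bA_n^\flat+\bA_n^\sharp$, where $\flat$ marks the part on $\{h_n\le\lambda\}$ and $\sharp$ the part on $\{h_n>\lambda\}$. The bounded parts no longer satisfy a differential equation. We measure this failure by
\[
\bR_n:=\T_\nu(\bA_n^\flat-\nu\bE_n^\flat)-\bE_n^\flat.
\]
Lemma~\ref{lem:T}(b) with $\bF=\bA_n^\flat-\nu\bE_n^\flat$ says that $\int_\Sigma(\bA_n^\flat+\nu\bR_n):(\bE_n^\flat+\bR_n)\dx\dt\le0$. We expand the product and drop the term $\nu|\bR_n|^2$. This leaves
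\begin{equation}\label{eq:key1}
\int_\Q\bA_n^\flat:\bE_n^\flat\dx\dt\le\|\bR_n\|_{L^r(\Q)}\,\|\bA_n^\flat+\nu\bE_n^\flat\|_{L^{r'}(\Q)}.
\end{equation}
Since $\Div\ep(\bu_n)=\frac12\Delta\bu_n$, Lemma~\ref{lem:T}(c) applies with $\bF_n=\bA_n+\bK_n-\nu\ep(\bu_n)$. By (a) we may omit $\bK_n$ and replace $\ep(\bu_n)$ by $\bE_n$ in its conclusion. Hence
\[
\bR_n+\T_\nu(\bA_n^\sharp-\nu\bE_n^\sharp)-\bE_n^\sharp=\T_\nu(\eta\bA_n-\nu\eta\bE_n)-\eta\bE_n\to0\qquad\text{in }L^r(\Q),
\]
and another use of (a) gives
\begin{equation}\label{eq:key2}
\|\bR_n\|_{L^r(\Q)}\le c\,\big\||\bE_n^\sharp|+\nu^{-1}|\bA_n^\sharp|\big\|_{L^r(\Q)}+o(1).
\end{equation}

Let $s_n:=h_n/\lambda$ and $\theta:=r/\min\{p,p'\}<1$. By the choice of $\nu$, and because $r'>\max\{p,p'\}$,
\[
|\bE_n|+\nu^{-1}|\bA_n|\le\lambda^{1/p}\big(s_n^{1/p}+s_n^{1/p'}\big)\le2\lambda^{1/p}
\begin{cases}
s_n^{\theta/r}&\text{where }s_n>1,\\
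s_n^{1/r'}&\text{where }s_n\le1.
\end{cases}
\]
The first case estimates the right-hand side of \eqref{eq:key2}. The second case and $\int_\Q s_n\dx\dt\le c/\lambda$ estimate the last factor in \eqref{eq:key1}. We obtain
\[
\|\bR_n\|_{L^r(\Q)}\le c\,\lambda^{\frac1p}\Big(\int_{\{h_n>\lambda\}}s_n^\theta\dx\dt\Big)^{\frac1r}+o(1),\qquad
\|\bA_n^\flat+\nu\bE_n^\flat\|_{L^{r'}(\Q)}\le c\,\lambda^{\frac1{p'}-\frac1{r'}}.
\]
As $\frac1p+\frac1{p'}-\frac1{r'}=\frac1r$, inequality \eqref{eq:key1} yields
\[
\frac{D(\lambda)^r}{\lambda}\le c\,\liminf_{n\to\infty}\int_{\{h_n>\lambda\}}\Big(\frac{h_n}{\lambda}\Big)^\theta\dx\dt.
\]
We integrate over $\lambda$. By the theorems of Fatou and Fubini,
\[
\int_0^\infty\frac{D(\lambda)^r}{\lambda}\,\dd\lambda\le c\,\liminf_{n\to\infty}\int_\Q\int_0^{h_n}\Big(\frac{h_n}{\lambda}\Big)^\theta\dd\lambda\dx\dt
=\frac{c}{1-\theta}\liminf_{n\to\infty}\int_\Q h_n\dx\dt<\infty.
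\]
For a nonnegative nondecreasing function this forces $D\equiv0$.

Finally, $|\{h_n>\lambda\}|\le c/\lambda$ for all $\lambda$, so $\liminf_n\int_\Q\eta^2\min\{1,\bA_n:\bE_n\}\dx\dt=0$. This holds for every $\eta$ and along every subsequence, which proves the theorem.
\end{proof}

\begin{corollary}\label{cor:stress}
Let $1<r<\min\{p,p'\}$. Let $(\bv_n)$ be bounded in $L^p(0,T;W^{1,p}(G))$, let $\bz_n\in L^r(0,T;W^{1,r}(G))$, and suppose that $\Div\bv_n=\Div\bz_n=0$ and
\begin{equation}\label{eq:curl}
\curl\Big(\partial_t(\bv_n-\bz_n)-\Div\big(\bS(\ep(\bv_n))+\bK_n\big)\Big)=0\qquad\text{in }\mathcal D'(\Q).
\end{equation}
If $\bv_n\to\bv$ in $L^r(\Q)$, and if $\bz_n$, $\nabla\bz_n$ and $\bK_n$ converge in $L^r(\Q)$, then $\bS(\ep(\bv_n))\wto\bS(\ep(\bv))$ in $L^{p'}(\Q)$.
\end{corollary}

\begin{proof}
We have $\ep(\bv_n)\wto\ep(\bv)$ in $L^p(\Q)$. The stresses are bounded in $L^{p'}(\Q)$, so we may assume that they converge weakly, and we only have to identify the limit. Take any sequences $k_n,m_n\to\infty$. Theorem~\ref{thm:key} applies to the difference of the equations \eqref{eq:curl} with these indices, with
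\[
\bE_n=\ep(\bv_{k_n})-\ep(\bv_{m_n}),\qquad\bA_n=\bS(\ep(\bv_{k_n}))-\bS(\ep(\bv_{m_n})).
\]
So $\bA_n:\bE_n\to0$ in measure. By \eqref{eq:Sprop}, the function $(\bS(\bxi)-\bS(\bzeta)):(\bxi-\bzeta)$ has a positive minimum on each compact set $\{|\bxi|,|\bzeta|\le R,\ |\bxi-\bzeta|\ge\delta\}$ with $\delta>0$. Since $|\{|\ep(\bv_n)|>R\}|\le cR^{-p}$, we conclude that $\bE_n\to0$ in measure.

Thus $\ep(\bv_n)$ is a Cauchy sequence in measure. By Vitali's theorem it converges in $L^1(\Q)$, necessarily to $\ep(\bv)$. Then $\bS(\ep(\bv_n))\to\bS(\ep(\bv))$ in measure, and hence in $L^1(\Q)$.
\end{proof}

\section{The approximated system}

From now on the assumptions of Theorem~\ref{thm:main} are in force. We take independent $\bv_0$, $\bff$ and $\bW$, where $\bv_0$ and $\bff$ have the laws $\Lambda_0$ and $\Lambda_\bff$ and $\bW$ is a cylindrical Wiener process. The filtration is the usual augmentation of $\sigma(\bv_0,\bff,\bW|_{[0,t]})$. In particular $\bff$ is $\F_0$-measurable and has a progressively measurable representative.

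Let $J_n$ be convolution in space with a standard even mollifier of radius $1/n$. For $\bu\in L^2(G)$, extended by zero, put
\[
[\bu]_n:=\min\Big\{1,\frac{n}{\|\bu\|}\Big\}\bu,\qquad\bB_n(\bu):=J_n\big(J_n[\bu]_n\otimes J_n[\bu]_n\big).
\]
The retraction $[\,\cdot\,]_n$ is bounded and $1$-Lipschitz on $L^2(G)$, and $J_n$ maps $L^1(\R^d)$ continuously into $W^{1,2}(\R^d)$. Hence $\Div\bB_n:L^2(G)\to L^2(G)$ is bounded and Lipschitz. Moreover,
\begin{equation}\label{eq:B}
\|\bB_n(\bu)\|_{L^1(G)}\le\|\bu\|^2,\qquad(\Div\bB_n(\bu),\bu)=0\qquad\text{for }\bu\in H.
\end{equation}
Indeed, the inner product is a multiple of $\int_{\R^d}J_n\bu\otimes J_n\bu:\nabla J_n\bu\dx$, and $J_n\bu\in C^\infty_{0,\Div}(\R^d)$. We consider the following equation in $V^*$:
\begin{equation}\label{eq:approx}
\begin{aligned}
\bv_n(t)&=\bv_0+\int_0^t\A_n(\sigma,\bv_n)\ds+\int_0^t\Psi(\bv_n)\,\dd\bW,\\
\A_n(t,\bu)&:=\Div\bS(\ep(\bu))-\Div\bB_n(\bu)+[\bff(t)]_n.
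\end{aligned}
\end{equation}
We use the notation
\[
Z:=C([0,T];H)\cap L^p(0,T;V),\qquad\En(\bu):=\sup_{0\le t\le T}\|\bu(t)\|^2+\int_0^T\|\bu\|_V^p\dt.
\]
Let $Y$ be the closure of $C^\infty_{0,\Div}(G)$ in $W^{l,2}(G)$ for an integer $l>1+\frac d2$. Then $Y\hookrightarrow W^{1,\infty}(G)$, and $H\hookrightarrow Y^*$ is compact.

\begin{theorem}\label{thm:approx}
Equation \eqref{eq:approx} has an adapted solution $\bv_n$ with paths in $Z$. We have $\sup_n\E[\En(\bv_n)]<\infty$, and the laws of the $\bv_n$ are tight on $C([0,T];Y^*)$.
\end{theorem}

\begin{proof}
By \eqref{eq:Sprop}, \eqref{eq:B} and Korn's inequality,
\begin{equation}\label{eq:coercive}
\langle\A_n(t,\bu),\bu\rangle\le-c_0\|\bu\|_V^p+c\,\big(1+\|\bu\|^2+\|\bff(t)\|^2\big)
\end{equation}
with $c_0,c>0$ independent of $n$. The other hypotheses of Theorem~\ref{thm:monotone} hold for the first term of $\A_n$ by \eqref{eq:Sprop}. They hold for the remaining two terms because these are bounded and Lipschitz in $\bu$ with respect to the norm of $L^2(G)$. So $\bv_n$ exists.

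It\^o's formula \eqref{eq:ito}, together with \eqref{eq:coercive} and \eqref{eq:Phi}, gives
\[
\|\bv_n(t)\|^2+2c_0\int_0^t\|\bv_n\|_V^p\ds\le\|\bv_0\|^2+c\int_0^t\big(1+\|\bv_n\|^2+\|\bff\|^2\big)\ds+2\int_0^t(\bv_n,\Psi(\bv_n)\,\dd\bW).
\]
By the inequalities of Burkholder--Davis--Gundy and Young, the expected supremum of the last term over $[0,t]$ is at most
\[
\tfrac12\,\E\Big[\sup_{[0,t]}\|\bv_n\|^2\Big]+c\,\E\int_0^t\big(1+\|\bv_n\|^2\big)\ds.
\]
Gronwall's lemma and \eqref{eq:moments} now bound $\E[\En(\bv_n)]$ uniformly in $n$.

We turn to tightness. By \eqref{eq:Sprop} and \eqref{eq:B},
\[
\|\A_n(t,\bv_n)\|_{Y^*}\le c\,\big(1+\|\bv_n\|_V^{p-1}+\|\bv_n\|^2+\|\bff(t)\|\big),
\]
and the right-hand side is bounded in probability in $L^{\min\{2,p'\}}(0,T)$, uniformly in $n$. On the event $\{\En(\bv_n)\le R^2\}$ the stochastic integral in \eqref{eq:approx} equals $\int_0^t\Psi([\bv_n]_R)\,\dd\bW$, and
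\[
\E\Big\|\int_s^t\Psi([\bv_n]_R)\,\dd\bW\Big\|^4\le c(R)\,|t-s|^2.
\]
We apply H\"older's inequality to the drift and Kolmogorov's criterion to the stochastic integral. It follows that $(\bv_n)$ is bounded in probability in $C^\alpha([0,T];Y^*)\cap L^\infty(0,T;H)$ for some $\alpha>0$. Bounded subsets of this space are relatively compact in $C([0,T];Y^*)$ by the Arzel\`a--Ascoli theorem.
\end{proof}

\section{Non-stationary flows}

We now prove Theorem~\ref{thm:main}. We first make the approximations converge almost surely, then remove the noise from the equation, and finally apply Corollary~\ref{cor:stress} to each path. Since $p>\frac{2d}{d+2}$, we can fix $r$ with
\[
1<r<\min\Big\{p,\ p',\ \frac{p(d+2)}{2d}\Big\}.
\]
In particular $r<2$.

\medskip
\noindent\textbf{Step 1: compactness}

By Theorem~\ref{thm:approx} the laws of $(\bv_n,\bW,\bff,\En(\bv_n))$ are tight on the Polish space
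\[
C([0,T];Y^*)\times C([0,T];U_0)\times L^2(\Q)\times\R.
\]
By the theorems of Prokhorov and Skorokhod, a subsequence has copies $(\bv_n,\bW_n,\bff_n,\En_n)$ on another probability space which converge almost surely to a limit $(\bv,\bW,\bff,\En_\infty)$. From here on these letters refer to the new space.

The space $Z$ is a separable Banach space which is continuously embedded in $C([0,T];Y^*)$. So its Borel sets are Borel sets of the larger space, and the new $\bv_n$ has paths in $Z$ and the same law on $Z$ as before. In particular $\En_n=\En(\bv_n)$, and since this sequence converges,
\begin{equation}\label{eq:pathbound}
\sup_n\En(\bv_n)<\infty\qquad\text{almost surely.}
\end{equation}
The functional $\En$, with values in $[0,\infty]$, is lower semicontinuous on $C([0,T];Y^*)$. Hence $\E[\En(\bv)]<\infty$ by Fatou's lemma, and the paths of $\bv$ are weakly continuous in $H$. The laws of $\bv_0:=\bv(0)$ and $\bff$ are $\Lambda_0$ and $\Lambda_\bff$.

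Ehrling's inequality $\|\bu\|\le\delta\|\bu\|_V+c_\delta\|\bu\|_{Y^*}$ and \eqref{eq:pathbound} show that $\bv_n\to\bv$ in $L^p(0,T;H)$ almost surely. By \eqref{eq:pathbound} and the parabolic embedding $L^\infty(0,T;H)\cap L^p(0,T;V)\hookrightarrow L^{p(d+2)/d}(\Q)$, see \cite[Ch.~I, Prop.~3.1]{Di}, this improves to
\begin{equation}\label{eq:strong}
\bv_n\to\bv\quad\text{in }L^{2r}(\Q)\quad\text{almost surely.}
\end{equation}
On almost every path we have $[\bv_n(t)]_n=\bv_n(t)$ for all $t$ once $n$ is large, again by \eqref{eq:pathbound}. The maps $J_n$ and $[\,\cdot\,]_n$ are contractions which converge pointwise to the identity. Therefore, almost surely,
\begin{gather}
\bB_n(\bv_n)\to\bv\otimes\bv\quad\text{in }L^r(\Q),\qquad[\bff_n]_n\to\bff\quad\text{in }L^2(\Q),\label{eq:lower}\\
\Psi(\bv_n)\to\Psi(\bv)\quad\text{in }L^2(0,T;L_2(U,H)).\label{eq:Psi}
\end{gather}

Let $(\F_t^n)$ and $(\F_t)$ be the usual augmentations of $\sigma(\bff_n,\bv_n|_{[0,t]},\bW_n|_{[0,t]})$ and $\sigma(\bff,\bv|_{[0,t]},\bW|_{[0,t]})$. The increments of $\bW_n$ after time $t$ are independent of $(\bff_n,\bv_n|_{[0,t]},\bW_n|_{[0,t]})$, because this is a property of the joint law. Independence is preserved under almost sure limits. So $\bW_n$ and $\bW$ are cylindrical Wiener processes for $(\F^n_t)$ and $(\F_t)$ respectively. The processes $\bv_n$ and $\bv$ are adapted and weakly continuous in $H$, hence predictable. Items (a)--(c) of Definition~\ref{def:sol} are thus satisfied. By \eqref{eq:Psi} and Lemma~\ref{lem:DGT},
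\begin{equation}\label{eq:M}
\bM_n:=\int_0^\cdot\Psi(\bv_n)\,\dd\bW_n\ \to\ \bM:=\int_0^\cdot\Psi(\bv)\,\dd\bW\qquad\text{in }L^2(0,T;H)\text{ in probability.}
\end{equation}

As $\Psi(\bv_n)$ has continuous paths, $\bM_n(t)$ is the limit in probability of finite It\^o--Riemann sums. These are the same Borel functions of the velocity and the Wiener process on both probability spaces. Hence \eqref{eq:approx} carries over to the new space: almost surely, for all $t\in[0,T]$ and $\bphi\in Y$,
\begin{equation}\label{eq:new}
(\bv_n(t)-\bv_n(0),\bphi)+\int_0^t\!\!\int_G\big(\bS(\ep(\bv_n))-\bB_n(\bv_n)\big):\nabla\bphi\dx\ds=\int_0^t([\bff_n]_n,\bphi)\ds+(\bM_n(t),\bphi).
\end{equation}

\medskip
\noindent\textbf{Step 2: removing the noise}

Let $X:=W^{1,2}_{0,\Div}(G)$. We construct processes $\bz_n$ which converge in probability in $L^2(0,T;X)$ and which satisfy, almost surely,
\begin{equation}\label{eq:z}
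(\bz_n(t),\bphi)+\int_0^t(\nabla\bz_n,\nabla\bphi)\ds=(\bM_n(t),\bphi)\qquad\text{for a.e.\ }t\text{ and all }\bphi\in X.
\end{equation}
We include the index $n=\infty$, with $\bv_\infty:=\bv$ and $\bM_\infty:=\bM$.

Since $X\hookrightarrow H$ is compact, $H$ has an orthonormal basis $(\by_j)\subset X$, whose span is dense in $X$, such that $(\nabla\by_j,\nabla\bphi)=\mu_j(\by_j,\bphi)$ for all $\bphi\in X$, with $\mu_j>0$. Let $\Pi_N$ be the orthogonal projection of $H$ onto the closed span of $\{\by_j:j>N\}$. We set
\[
M_n^j:=(\bM_n,\by_j),\qquad z_n^j(t):=M_n^j(t)-\mu_j\int_0^te^{-\mu_j(t-\sigma)}M_n^j(\sigma)\ds,\qquad\bz_n:=\sum_{j\ge1}z_n^j\by_j.
\]
Then $\dd z_n^j=-\mu_jz_n^j\dt+\dd M_n^j$ and $z_n^j(0)=0$. It\^o's formula for $|z_n^j|^2$ gives $2\mu_j\E\int_0^\tau|z_n^j|^2\dt\le\E\langle M_n^j\rangle_\tau$ for every stopping time $\tau\le T$. Summing over $j>N$ we get
\begin{equation}\label{eq:tail}
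2\,\E\int_0^\tau\|\nabla\Pi_N\bz_n\|^2\dt\le\E\int_0^\tau\|\Pi_N\Psi(\bv_n)\|_{L_2(U,H)}^2\dt.
\end{equation}
The case $N=0$, $\tau=T$ shows that the series for $\bz_n$ converges almost surely in $L^2(0,T;X)$. Equation \eqref{eq:z} holds for $\bphi=\by_j$, and hence for all $\bphi\in X$.

By \eqref{eq:M}, each mode $z_n^j$ converges to $z_\infty^j$ in probability in $L^2(0,T)$. It remains to see that the tails are uniformly small. By \eqref{eq:Psi} the set $\{\Psi(\bv_n):n\le\infty\}$ is almost surely compact in $L^2(0,T;L_2(U,H))$. Consequently,
\[
\rho_N:=\sup_{n\le\infty}\int_0^T\|\Pi_N\Psi(\bv_n)\|_{L_2(U,H)}^2\dt\to0\qquad\text{almost surely as }N\to\infty.
\]
Given $\delta>0$, let $\tau$ be the first time $t$ at which $\int_0^t\|\Pi_N\Psi(\bv_n)\|_{L_2(U,H)}^2\ds=\delta^2$, and $\tau:=T$ if there is no such time. Then \eqref{eq:tail} and Markov's inequality give
\[
\p\Big(\int_0^T\|\nabla\Pi_N\bz_n\|^2\dt>\delta\Big)\le\delta+\p(\rho_N\ge\delta^2)\qquad\text{for all }n\le\infty.
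\]
Hence $\bz_n\to\bz_\infty$ in probability in $L^2(0,T;X)$. After passing to a subsequence, this convergence and \eqref{eq:M} hold almost surely.

\medskip
\noindent\textbf{Step 3: the limit along each path}

Fix an $\omega$ for which all the almost sure statements above are true. Let $\Delta_G^{-1}:L^2(G)\to W_0^{1,2}(G)$ be the inverse of the Dirichlet Laplacian and put
\[
\bK_n:=\nabla\Delta_G^{-1}[\bff_n]_n-\bB_n(\bv_n)-\nabla\bz_n.
\]
By \eqref{eq:lower} and Step~2, the sequences $\bK_n$, $\bz_n$ and $\nabla\bz_n$ converge in $L^r(\Q)$. When we subtract \eqref{eq:z} from \eqref{eq:new}, the martingale cancels:
\[
(\bv_n(t)-\bz_n(t),\bphi)+\int_0^t\!\!\int_G\big(\bS(\ep(\bv_n))+\bK_n\big):\nabla\bphi\dx\ds=(\bv_n(0),\bphi)
\]
for a.e.\ $t$ and all $\bphi\in C^\infty_{0,\Div}(G)$. The divergence of a skew-symmetric matrix field of class $C_0^\infty(G)$ is an admissible $\bphi$, and this choice gives \eqref{eq:curl}. In view of \eqref{eq:pathbound} and \eqref{eq:strong}, Corollary~\ref{cor:stress} shows that
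\[
\bS(\ep(\bv_n))\wto\bS(\ep(\bv))\qquad\text{in }L^{p'}(\Q).
\]

Now we let $n\to\infty$ in \eqref{eq:new}. The last term converges in $L^2(0,T)$ to $(\bM,\bphi)=(\int_0^\cdot\Phi(\bv)\,\dd\bW,\bphi)$, and all other terms converge for every $t$. This gives \eqref{eq:weak} for a.e.\ $t$. Both sides of \eqref{eq:weak} are continuous in $t$, so it holds for all $t\in[0,T]$. Theorem~\ref{thm:main} is proved.\hfill$\square$

\section{Appendix: quoted results}

The first result consists of the classical Calder\'on--Zygmund estimates, see \cite[Ch.~IV, \S3]{LSU} for the heat equation and \cite[Ch.~II--III]{St} for the Riesz transforms. The substitution $t\mapsto\nu t/2$ reduces \eqref{eq:heat} to the case $\nu=2$.

\begin{theorem}\label{thm:CZ}
Let $1<r<\infty$. The Helmholtz projection $\mathcal P$ is bounded on $L^r(\R^d)$. There is $c=c(d,r)$ such that
\begin{align}
\nu\,\|\nabla^2(\Gamma_\nu*g)\|_{L^r(\R^{1+d})}&\le c\,\|g\|_{L^r(\R^{1+d})},\label{eq:heat}\\
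\|\nabla\bu\|_{L^r(\R^d)}&\le c\,\big(\|\curl\bu\|_{L^r(\R^d)}+\|\Div\bu\|_{L^r(\R^d)}\big)\label{eq:divcurl}
\end{align}
for all $\nu>0$, all compactly supported $g\in L^r(\R^{1+d})$ and all $\bu\in W^{1,r}(\R^d)$.
\end{theorem}

The second is the basic existence theorem for monotone stochastic equations, due to Pardoux and to Krylov and Rozovskii. We state a special case of \cite[Thms.~4.2.4 and 4.2.5]{PR}, on a stochastic basis as in Definition~\ref{def:sol}(a).

\begin{theorem}\label{thm:monotone}
Let $V$ be a separable reflexive Banach space, continuously and densely embedded in a Hilbert space $H$. Let $1<p<\infty$, let $\Psi:H\to L_2(U,H)$ be Lipschitz, and let $\A:\Omega\times[0,T]\times V\to V^*$ be progressively measurable. Suppose that there are $c_0,c>0$ and an adapted $g\in L^1(\Omega\times(0,T))$ such that, for all $(\omega,t)$ and all $u,w,y\in V$,
\begin{enumerate}
\item $s\mapsto\langle\A(t,u+sw),y\rangle$ is continuous,
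\item $\langle\A(t,u)-\A(t,w),u-w\rangle\le c\,\|u-w\|_H^2$,
\item $\langle\A(t,u),u\rangle\le-c_0\|u\|_V^p+c\,\|u\|_H^2+g(t)$,
\item $\|\A(t,u)\|_{V^*}\le c\,(1+\|u\|_V^{p-1})$.
\end{enumerate}
Then for every $\F_0$-measurable $v_0\in L^2(\Omega;H)$ the equation $\dd v=\A(t,v)\dt+\Psi(v)\,\dd\bW$, $v(0)=v_0$, has an adapted solution with paths in $C([0,T];H)\cap L^p(0,T;V)$ and $\E[\En(v)]<\infty$. It satisfies
\begin{equation}\label{eq:ito}
\|v(t)\|_H^2=\|v_0\|_H^2+\int_0^t\big(2\langle\A(\sigma,v),v\rangle+\|\Psi(v)\|_{L_2(U,H)}^2\big)\ds+2\int_0^t(v,\Psi(v)\,\dd\bW)_H.
\end{equation}
\end{theorem}

The third is \cite[Lemma~2.1]{DGT}.

\begin{lemma}\label{lem:DGT}
On a fixed probability space and for $n\in\N\cup\{\infty\}$, let $\bW_n$ be a cylindrical Wiener process for a filtration $(\F_t^n)$, and let $\Psi_n$ be an $(\F_t^n)$-predictable process with paths in $L^2(0,T;L_2(U,H))$. Suppose that $\bW_n\to\bW_\infty$ in $C([0,T];U_0)$ and $\Psi_n\to\Psi_\infty$ in $L^2(0,T;L_2(U,H))$, both in probability. Then $\int_0^\cdot\Psi_n\,\dd\bW_n\to\int_0^\cdot\Psi_\infty\,\dd\bW_\infty$ in $L^2(0,T;H)$ in probability.
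\end{lemma}

\end{document}
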